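\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short, self-contained proof of the characterization of Hamiltonian $I$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonvicini and Pisanski proved that the generalized Petersen graphs
$G(n,2)$ with $n\equiv5\pmod 6$ are the only connected $I$-graphs
without a Hamiltonian cycle. We give a short proof of this theorem.
Most of our cycles are obtained by switching the two rims along
disjoint $8$-cycles and then inserting inner cycles two at a time.
The proof assumes no earlier result on Hamiltonian cycles. In
particular, it also proves Alspach's theorem on cubic generalized
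Petersen graphs, on which the original proof depends.

\vspace{0.2cm}\noindent {\bf Keywords:} $I$-graphs, generalized
Petersen graphs, Hamiltonian cycles, $2$-factors.

\vspace{0.2cm}\noindent {\bf MSC 2020:} 05C45, 05C25, 05C70.
\end{abstract}

\section{Introduction.}

A \emph{Hamiltonian cycle} of a graph is a cycle through all of its
vertices, and a graph that has one is called \emph{Hamiltonian}. This
paper is about Hamiltonian cycles in the following cubic graphs.

Take $n\geq3$ and $p,q\in\mathbb Z_n$ with $2p\neq0$ and $2q\neq0$.
The \emph{$I$-graph} $I(n,p,q)$ has, for each $x\in\mathbb Z_n$, two
vertices $v_x,u_x$ and three edges $[v_x,v_{x+p}]$, $[u_x,u_{x+q}]$,
$[v_x,u_x]$. It is connected exactly when $p$ and $q$ generate
$\mathbb Z_n$. The graphs $G(n,k)=I(n,1,k)$ are the \emph{generalized
Petersen graphs}. The connected $I$-graphs with $\gcd(n,p)>1$ and
$\gcd(n,q)>1$ are called \emph{proper}.

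The Hamiltonian generalized Petersen graphs were determined in
stages. Robertson \cite{Ro} and Bondy \cite{Bo} settled $G(n,2)$,
Bannai \cite{Ba} treated the case $\gcd(n,k)=1$, and Alspach
completed the classification. For cubic graphs it reads as follows.

\begin{theorem}[Alspach, \cite{Al}]\label{th_alspach}
Up to isomorphism, the non-Hamiltonian generalized Petersen graphs
are the graphs $G(n,2)$ with $n\equiv5\pmod 6$.
\end{theorem}

Bonvicini and Pisanski showed that proper $I$-graphs give no further
exceptions.

\begin{theorem}[Bonvicini and Pisanski, \cite{BP}]\label{th_main}
Up to isomorphism, the non-Hamiltonian connected $I$-graphs are the
graphs $G(n,2)$ with $n\equiv5\pmod 6$.
\end{theorem}

Their proof quotes Theorem \ref{th_alspach}. For the remaining graphs
it passes to Eulerian subgraphs of a quartic quotient, uses
isomorphisms between such quotients, and expands more than a dozen
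starting diagrams horizontally or vertically. Many of the diagrams
are needed to keep track of a twist parameter $r$.

We prove Theorem \ref{th_main}, including Theorem \ref{th_alspach},
directly in the cubic graph. The main observation is that switching
along an $8$-cycle which meets four different cycles of a $2$-factor
merges them into one, however those cycles run through the rest of
the graph. A chain of such $8$-cycles, placed a knight's move apart,
therefore gives a Hamiltonian cycle whatever the twist is. Together
with a single expansion lemma, and one extra pattern of three
$8$-cycles, this handles all connected $I$-graphs with at least four
cycles in each rim. Section \ref{sec_factors} describes the switches.
Section \ref{sec_columns} covers all graphs in which some rim is
disconnected, and so all proper $I$-graphs. Section \ref{sec_coprime}
covers $G(n,k)$ with $\gcd(n,k)=1$; a reader who grants Theorem
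\ref{th_alspach}, as \cite{BP} does, can omit it.

Several ingredients come from earlier work. The coordinates of
Section \ref{sec_columns} and the idea of inserting two cycles at a
time are taken from \cite{BP}. Related insertions are the rotors of
Pensaert \cite{Pe} and the vertical fills in \cite{Al2}. Lemma
\ref{lem_cosets} is a version of the factor group lemma for Cayley
graphs (see \cite{WG}). Lehner, Maghsoudi and Miraftab
\cite[Section 3]{LMM} use the $8$-cycle switch to pass from one
Hamiltonian cycle to another in certain generalized Petersen graphs,
and their initial cycle has the same twelve spokes as the one in
Proposition \ref{pro_list}(c). We claim no novelty for the individual
cycles of Section \ref{sec_coprime}, others of which may occur in
\cite{Ba,Bo}. For the exceptional graphs, Chia and Thomassen
\cite{CT} have a different short proof, based on Grinberg's
criterion.

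\section{Rims, spokes and $2$-factors.}\label{sec_factors}

Let $A$ be a finite abelian group generated by nonzero elements $a$
and $b$. The graph $I(A;a,b)$ has, for each $x\in A$, vertices $v_x$
and $u_x$, an \emph{outer edge} $[v_x,v_{x+a}]$, an \emph{inner edge}
$[u_x,u_{x+b}]$ and a \emph{spoke} $[v_x,u_x]$. Parallel edges are
allowed and form cycles of length $2$. The outer edges form the
\emph{outer rim} and the inner edges form the \emph{inner rim}. The
two rims together are a $2$-factor, whose components we call
\emph{rim cycles}.

Let $T\subseteq A$. Delete from the rims a perfect matching of
$\{v_x:x\in T\}$ and a perfect matching of $\{u_x:x\in T\}$, and add
the spokes $[v_x,u_x]$ with $x\in T$. The result is again a
$2$-factor. In all our constructions every rim cycle loses an edge,
so the rims fall into paths, the \emph{outer} and \emph{inner arcs}.
We name the ends of an arc by their subscripts. A \emph{certificate}
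is a listing
\[
(x_1,x_2\mid x_3,x_4\mid\dots\mid x_{2h-1},x_{2h})
\]
of all elements of $T$ in which entries separated by a comma are the
ends of an outer arc, while entries separated by a bar, and also
$x_{2h}$ and $x_1$, are the ends of an inner arc. A certificate shows
that the $2$-factor is a Hamiltonian cycle.

If the set $Q(x)=\{x,\,x+a,\,x+b,\,x+a+b\}$ has four elements, we call
it a \emph{square}. Rim edges and spokes alternate on its $8$-cycle
\[
v_x,\ v_{x+a},\ u_{x+a},\ u_{x+a+b},\ v_{x+a+b},\ v_{x+b},\ u_{x+b},\ u_x .
\]
To \emph{switch} the square is to replace these four rim edges by
these four spokes. Starting from the rims, we can switch any family
of disjoint squares; then $T$ is their union.

\begin{lemma}\label{lem_merge}
If the four rim edges of a square lie on four different cycles of a
$2$-factor, then switching the square merges these cycles into one.
\end{lemma}

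\begin{proof}
Deleting one of the four edges turns its cycle into a path with the
same ends. Substituting these four disjoint paths for the rim edges
of the $8$-cycle gives a single cycle.
\end{proof}

\begin{lemma}\label{lem_cosets}
Let the subgroup $C=\langle a-b\rangle$ have order $N$ and index
$m\geq2$. If $\gcd(m-1,N)=1$, then $I(A;a,b)$ has a Hamiltonian cycle
whose omitted outer edges are $[v_{x-a},v_x]$, $x\in C$.
\end{lemma}

\begin{proof}
Put $T=C\cup(C-a)=C\cup(C-b)$ and delete $[v_{x-a},v_x]$ and
$[u_{x-b},u_x]$ for all $x\in C$. Since $a+C=b+C$ generates $A/C$,
every rim cycle loses an edge, and the two arcs starting at $x\in C$
end at $x+(m-1)a$ and $x+(m-1)b$. Going forward along an outer arc
and back along an inner arc therefore leads from $x$ to
$x+(m-1)(a-b)$. The element $(m-1)(a-b)$ generates $C$, so there is
only one cycle.
\end{proof}

\begin{corollary}\label{cor_cosets}
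The graphs $G(n,1)$, $G(8,3)$ and $G(12,5)$ are Hamiltonian, and so
is $G(n,2)$ for $n\equiv3\pmod6$.
\end{corollary}

\begin{proof}
Take $a=1$ and, respectively, $b=1,-3,-5,-2$. Then $(N,m)$ is
$(1,n)$, $(2,4)$, $(2,6)$, $(n/3,3)$.
\end{proof}

The next lemma tells us where to place three squares when a rim is a
single cycle. It is not needed for proper $I$-graphs. Throughout the
paper we abbreviate
\[
R=r+1,\qquad Y=y+1 .
\]

\begin{lemma}\label{lem_order}
Let $s\geq7$, $\gcd(s,r)=1$ and $s/2<r\leq s-2$. There is an integer
$y$ with $2\leq y\leq r-2$ such that the sequence
$0,r,2r,\dots,(s-1)r$ in $\mathbb Z_s$ meets $0,1,y,Y,r,R$ in one of
the orders
\[
\text{\rm(I)}\quad 0,\,r,\,y,\,1,\,R,\,Y;\qquad\qquad
\text{\rm(II)}\quad 0,\,r,\,1,\,R,\,y,\,Y .
\]
\end{lemma}

\begin{proof}
Let $\rho r\equiv1\pmod s$ with $0<\rho<s$. The bounds on $r$ exclude
$r\equiv\pm1$ and $2r\equiv-1$, so $2\leq\rho\leq s-3$. If
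$\rho\geq3$, then $2r-s\neq1$, and we take $y=2r-s$. Multiplying $r$
by $0,1,2,\rho,\rho+1,\rho+2$ gives (I). If $\rho=2$, we take $y=2$.
Multiplying $r$ by $0,1,2,3,4,6$ gives (II).
\end{proof}

\section{Graphs $S(s,t,r)$.}\label{sec_columns}

Let $s\geq3$, $t\geq1$ and $r\in\mathbb Z_s$, with $(t,r)\neq(1,0)$.
We write $S(s,t,r)$ for the graph $I(A;a,b)$ with
\[
A=\mathbb Z^2/\langle(0,s),(t,-r)\rangle,\qquad a=(1,0),\qquad b=(0,1).
\]
In \cite{BP} these are called special generalized $I$-graphs. The
elements of $A$ are the pairs $(i,j)$ with $0\leq i<t$ and
$j\in\mathbb Z_s$; we say that $(i,j)$ is in \emph{column} $i$ and
\emph{row} $j$. Each column carries one inner cycle. An outer cycle
runs along row $j$ from column $0$ to column $t-1$ and continues in
row $j+r$, because $(t,j)=(0,j+r)$. Thus there are $g=\gcd(s,r)$
outer cycles, one for each class of rows modulo $g$. Reversing the
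order of the rows shows that $S(s,t,r)\cong S(s,t,-r)$.

Every connected $I(n,p,q)$ has this form. Indeed, the subgroup
$\langle q\rangle$ has index $t=\gcd(n,q)$ and order $s=n/t\geq3$, so
$tp=rq$ for some $r$. The map $(i,j)\mapsto ip+jq$ is then a
homomorphism from $A$ onto $\mathbb Z_n$, and both groups have order
$n$. Counting outer cycles gives $g=\gcd(n,p)$.

\subsection{Inserting two columns.}

One outer edge $[v_{(i,j)},v_{(i+1,j)}]$ \emph{leaves} column $i$ in
each row $j$. We call a Hamiltonian cycle \emph{expandable} if, among
the edges leaving some column, either it omits exactly one, or
$s\geq4$ and it omits exactly two, in consecutive rows.

\begin{lemma}\label{lem_expand}
If $S(s,t,r)$ has an expandable Hamiltonian cycle, then so does
$S(s,t+2,r)$.
\end{lemma}

\begin{proof}
After a translation, the column in question is column $0$ and the
omitted edges are in row $0$, or in rows $0$ and $1$. Subdivide the
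edge leaving column $0$ in row $j$ by two vertices $w_j,w'_j$. Add
two cycles $z_0,\dots,z_{s-1}$ and $z'_0,\dots,z'_{s-1}$ and the
spokes $[w_j,z_j]$, $[w'_j,z'_j]$. The new graph is $S(s,t+2,r)$. The
subdivided Hamiltonian cycle misses only the two new inner cycles and
the vertices $w_l,w'_l$ of the omitted rows $l$.

A path $z_j,\dots,z_l$ from a used row $j$ to an omitted row $l$
allows us to replace the edge $[w_j,w'_j]$ by the detour
\[
w_j,\ z_j,\dots,z_l,\ w_l,\ w'_l,\ z'_l,\dots,z'_j,\ w'_j .
\]
If one row is omitted, use the path $z_1,z_2,\dots,z_{s-1},z_0$. If
two are omitted, use the two paths $z_2,z_1$ and
$z_3,\dots,z_{s-1},z_0$. The resulting cycle is Hamiltonian, and it
omits edges leaving column $0$ in the same rows as before.
\end{proof}

\subsection{Constructions of Hamiltonian cycles.}

\begin{proposition}\label{pro_columns}
Let $g=\gcd(s,r)$. If $g<t$ and $\gcd(g,t)=1$, then $S(s,t,r)$ is
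Hamiltonian.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_expand} it is enough to find an expandable
Hamiltonian cycle in $S(s,t_0,r)$ for some $t_0\leq t$ with
$t_0\equiv t\pmod2$. We do this in Cases 1--3. Case 4 is direct.

\smallskip\noindent
\textbf{Case 1: $g\geq4$; or $g=3$, $t$ even, $s\geq4$.} Choose
$\alpha\in\{0,1,2,3\}$ with $\alpha\equiv g-2-2t\pmod4$, and put
\[
\beta=\frac{g-2-\alpha}{2},\qquad
t_0=2+2\alpha+\beta=\frac{g+2+3\alpha}{2}.
\]
Then $\beta$ is a nonnegative integer (for $g=3$ we have $\alpha=1$),
and $t_0\equiv\beta\equiv t\pmod 2$.

In $S(s,t_0,r)$, start with the square $Q(0,0)$ and translate it
$\alpha$ times by $(2,1)$ and then $\beta$ times by $(1,2)$; see
Figure \ref{fig_chain}. The $\alpha+\beta+1$ squares are disjoint.
They meet exactly the columns $0,\dots,t_0-1$ and the rows
$0,\dots,g-1$, which represent each rim cycle once. Switch the
squares in order. The first has its edges on four different rim
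cycles. Each later square has one edge on the cycle built so far and
its other edges on three new rim cycles. By Lemma \ref{lem_merge} we
end with a Hamiltonian cycle, which is expandable at column $0$.

If $3\alpha\leq g+2$, then $t_0\leq g+2\leq t+1$, and $t_0\leq t$ by
parity. Otherwise $\alpha=3$ and $g=5$, so $t$ is even and $t\geq6$.
In that event we switch $Q(0,0)$, $Q(1,3)$, $Q(2,1)$ in $S(s,4,r)$
instead. Writing $ij$ for $(i,j)$, we have the certificate
\[
(00,10\mid 14,24\mid 21,11\mid 13,23\mid 22,32\mid 31,01),
\]
and this cycle is also expandable at column $0$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \c in {0,...,4}{
  \draw[thick] (-0.6,\c)--(4.6,\c);
  \draw[thick] (\c,-0.6)--(\c,4.6);}
\foreach \x/\y in {0/0,2/1,3/3}{
  \filldraw[draw=white,line width=2.5pt,fill=black!12] (\x,\y) rectangle ++(1,1);
  \foreach \dx/\dy in {0/0,0/1,1/0,1/1}{\fill (\x+\dx,\y+\dy) circle (4pt);}}
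\end{tikzpicture}
\caption{The chain of squares for $g=t_0=5$. Outer arcs are
horizontal and inner arcs are vertical. They are joined only at the
dots, which stand for the spokes in use.}\label{fig_chain}
\end{figure}

\smallskip\noindent
\textbf{Case 2: $g=2$; or $g=1$, $t$ even, $s\geq4$.} One square
suffices. If $g=2$, then $t$ is odd, $s\geq4$ and $r\neq0,\pm1$.
Hence $Q(0,0)$ is a square of $S(s,1,r)$, and switching it gives the
certificate $(0,a\mid b,a+b)$. If $g=1$, switching $Q(0,0)$ in
$S(s,2,r)$ gives the certificate $(0,a+b\mid a,b)$. Both cycles are
expandable at column $0$.

\smallskip\noindent
\textbf{Case 3: $g\in\{1,3\}$, $t$ odd.} Here $t\geq3$. In
$S(s,t_0,t_0)$ the subgroup $\langle a-b\rangle$ has one element in
each column, so its order is $t_0$ and its index is $s$. Lemma
\ref{lem_cosets} thus gives an expandable cycle whenever $r=\pm t_0$
in $\mathbb Z_s$ and $\gcd(s-1,t_0)=1$. With $t_0=1$ this settles
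$r=\pm1$. With $t_0=3$ it settles $(s,r)=(3,0),(5,\pm2),(6,3)$, which
are the only other possibilities with $s\leq6$.

We may now assume that $s\geq7$ and, changing the sign of $r$ if
necessary, that $s/2<r\leq s-2$. If $g=1$, take $y$ from Lemma
\ref{lem_order}. If $g=3$, then $r\geq6$, and we take $y=4$. In both
cases $0<1<y<Y<r<R<s$. Switch $Q(0,0)$, $Q(0,r)$, $Q(1,y)$ in
$S(s,3,r)$. Writing $j,j',j''$ for $(0,j),(1,j),(2,j)$, the inner
arcs have the ends
\[
\{1,r\},\quad\{R,0\},\quad\{1',y'\},\quad\{Y',r'\},\quad\{R',0'\},\quad\{Y'',y''\}.
\]
The outer arcs are determined by the order in which the outer cycles
visit the six rows. For $g=1$ this order is (I) or (II). For $g=3$
the three outer cycles visit them in the cyclic orders $(0,r)$,
$(1,R,y)$ and $(Y)$. The certificates are
\begin{align*}
\text{(I):}\quad&(R,1'\mid y',r'\mid Y',R'\mid 0',r\mid 1,y''\mid Y'',0),\\
\text{(II):}\quad&(R,1'\mid y',R'\mid 0',r\mid 1,r'\mid Y',y''\mid Y'',0),\\
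g=3\text{:}\quad&(R,1'\mid y',R'\mid 0',r\mid 1,y''\mid Y'',Y'\mid r',0).
\end{align*}
Each of these cycles is expandable at column $1$.

\smallskip\noindent
\textbf{Case 4: $s=3$, $t=2h$ even.} Choose
$y_0,\dots,y_h\in\mathbb Z_3$ with consecutive terms distinct and
$y_h=y_0-r$. This is always possible for $h\geq2$, and it is possible
for $h=1$ because then $g=1$ and $r\neq0$. Switch $Q(2i,y_i)$ for
$0\leq i<h$, and note that $Q(2h,y_h)=Q(0,y_0)$. A single edge $f_i$
leaving column $2i$ survives, in row $y_i+2$. After $f_i$ the
$2$-factor continues in the same row to column $2i+2$ and runs
through its inner triangle. It returns in a second row to column
$2i+1$, runs through that triangle, and goes forward in the third row
to $f_{i+1}$. It has then visited every vertex of these two columns.
As $f_h=f_0$, it is a Hamiltonian cycle.
\end{proof}

\section{Graphs $G(n,k)$ with $\gcd(n,k)=1$.}\label{sec_coprime}

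In this section $A=\mathbb Z_n$, $a=1$ and $b=k$, where $k<n/2$ and
$\gcd(n,k)=1$. Each rim is a single cycle. Usually three squares are
enough.

\begin{proposition}\label{pro_three}
If $k\geq7$ and $n\not\equiv\pm1\pmod k$, then $G(n,k)$ is
Hamiltonian.
\end{proposition}

\begin{proof}
Choose $r\equiv\pm n\pmod k$ with $k/2<r\leq k-2$, and take $y$ from
Lemma \ref{lem_order} with $s=k$. The intervals
$W=\{r-k,\dots,r-1\}$ and $W+k$ are disjoint in $\mathbb Z_n$. Name
each integer of $W$ by its residue $j$ modulo $k$, and name its
translate in $W+k$ by $j'$. Switch $Q(r-k)$, $Q(0)$, $Q(y)$. The
outer arcs have the ends
\[
\{R,0\},\quad\{1,y\},\quad\{Y,r'\},\quad\{R',0'\},\quad\{1',y'\},\quad\{Y',r\}.
\]
The inner rim consists of the edges from $j$ to $j'$ and of paths
from $j'$ to $j-n$ whose interiors avoid both intervals. If
$r\equiv-n$, these paths join $j'$ to $j+r$. If $r\equiv n$, the same
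is true after we exchange the names $j$ and $j'$ for all $j$, which
does not alter the list of outer arcs. Hence an inner arc joins $j'$
to $l$ whenever $l$ is the cyclic successor of $j$ in the order given
by Lemma \ref{lem_order}. The certificates are
\begin{align*}
\text{(I):}\quad&(0,R\mid 1',y'\mid 1,y\mid r',Y\mid R',0'\mid r,Y'),\\
\text{(II):}\quad&(0,R\mid 1',y'\mid Y,r'\mid 1,y\mid R',0'\mid r,Y').\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pro_list}
If $n=kK\pm1$ with $3\leq k\leq K$, then $G(n,k)$ is Hamiltonian. So
is $G(13,5)$.
\end{proposition}

\begin{proof}
Corollary \ref{cor_cosets} covers $G(8,3)$. Each of the other graphs
appears below with a set $M$ and a certificate. The sets $M$ and
$M+k$ are disjoint, and $T=M\cup(M+k)$ is a subset of
$\{0,\dots,n-1\}$ that splits into pairs of consecutive integers.
Delete the outer edges given by these pairs and the inner edges
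$[u_x,u_{x+k}]$, $x\in M$.
\begin{enumerate}
\item[(a)] $k=3$, $n=3K+1$, $M=\{0,1,2\}$:\quad
$(0,5\mid1,2\mid3,4)$.
\item[(b)] $k=3$, $n=3K-1$, $K\geq4$, $M=\{0,1,2,6,7\}$:\quad
$(0,10\mid2,1\mid9,7\mid4,3\mid6,5)$.
\item[(c)] $k\geq4$, $n=kK-1$, $M=\{0,1,2,3,2k,2k+1\}$:
\[
(0,3k{+}1\mid2,1\mid3k,2k{+}1\mid k{+}1,k{+}2\mid3,k\mid2k,k{+}3).
\]
\item[(d)] $k\geq4$, $n=kK+1$, $K\geq5$, $M=\{0,1,2,3,2k,2k+1,3k+2,3k+3\}$:
\begin{multline*}
(0,4k{+}3\mid2,1\mid4k{+}2,3k{+}3\mid k{+}3,2k\mid\\
k,3\mid3k,2k{+}1\mid k{+}1,k{+}2\mid3k{+}2,3k{+}1).
\end{multline*}
\item[(e)] $G(17,4)$, $M=\{0,1,6,8,9,11,16\}$:
\[
(0,16\mid12,11\mid3,1\mid10,9\mid5,4\mid8,6\mid15,13).
\]
\item[(f)] $G(13,5)$, $M=\{0,1,2,3,4\}$:\quad
$(0,9\mid1,2\mid5,6\mid3,4\mid7,8)$.
\end{enumerate}
The outer arcs are the gaps between successive pairs. To find an
inner arc, start in $M+k$ and add $k$ modulo $n$ until $M$ is
reached. For $n=kK\pm1$, each reduction modulo $n$ changes the
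residue modulo $k$ by $\mp1$. In (c) and (d) no element of $M$ has
one of the residues $4,\dots,k-1$. A single arc passes through all of
these residues, from $k+3$ to $0$ in (c) and from $3k$ to $3$ in (d).
Every other inner arc involves at most one reduction.
\end{proof}

\begin{proposition}\label{pro_two}
For odd $n\geq5$, the graph $G(n,2)$ is Hamiltonian if and only if
$n\not\equiv5\pmod6$.
\end{proposition}

\begin{proof}
Corollary \ref{cor_cosets} covers $n\equiv3\pmod6$. For
$n\equiv1\pmod6$, delete the edges $[v_x,v_{x+1}]$ for $x=0$ and
$x=2,5,\dots,n-2$, and the edges $[u_x,u_{x+2}]$ for
$x=0,3,\dots,n-1$. The two matchings have the same set $T$ of
subscripts. For $x=3,6,\dots,n-7$, an outer arc followed by an inner
arc leads from $x$ through $x+2$ to $x+6$. These steps form two
paths, one from $3$ to $n-4$ and one from $6$ to $n-1$ (both trivial
if $n=7$). The remaining arcs join $3$ to $6$ through $1,2$, and
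$n-4$ to $n-1$ through $n-2,0$. So the $2$-factor is a Hamiltonian
cycle.

Now let $n\equiv5\pmod6$, and suppose that $H$ is a Hamiltonian
cycle. The edges outside $H$ form a perfect matching $F$. It has the
same number $N$ of outer and of inner edges, and $N>0$. Put
\[
D_x=\{[v_x,v_{x+1}],\ [u_{x-1},u_{x+1}],\ [u_x,u_{x+2}]\},\qquad d_x=|F\cap D_x| .
\]
An outer edge lies in one set $D_x$ and an inner edge in two, so
$\sum_x d_x=3N$. The symmetric difference of $D_{x-1}$ and $D_x$ is
the set of edges with exactly one end in $\{v_x,u_x\}$, and $F$
contains none or two of them. Hence all $d_x$ have the same parity.

Suppose they are odd. Deleting two different sets $D_x$ disconnects
the graph, so $d_x=3$ for at most one $x$. Then $3N$ is $n$ or $n+2$,
contrary to $n\equiv2\pmod3$.

Suppose they are even, and let $[v_x,v_{x+1}]\in F$. Exactly one
other edge of $D_x$ is in $F$, and by reflection we may take it to be
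$[u_x,u_{x+2}]$. Then $F$ must match $u_{x+1}$ with $u_{x+3}$ and
$v_{x+2}$ with $v_{x+3}$, so it contains all four rim edges of
$Q(x)$. Thus $H$ arises from the rims by switching disjoint squares.
Let $Q(x)$ and $Q(y)$ be cyclically consecutive ones, with
$x+4\leq y\leq x+n$. If $y-x$ were odd, the arcs
$v_{x+3},v_{x+4},\dots,v_y$ and $u_{x+3},u_{x+5},\dots,u_y$ and two
spokes would form a cycle in $H$ that misses $v_{x+1}$. So all the
differences $y-x$ are even. Their sum is the odd number $n$, a
contradiction.
\end{proof}

\section{Proof of the main theorem.}

\begin{proof}[Proof of Theorem~{\rm\ref{th_main}}]
The exceptional graphs are not Hamiltonian, by Proposition
\ref{pro_two}. Let $I(n,p,q)$ be any other connected $I$-graph. The
integers $g=\gcd(n,p)$ and $t=\gcd(n,q)$ are coprime, and by
exchanging the rims we may assume $g\leq t$. If $t>1$, then $g<t$ and
Proposition \ref{pro_columns} applies.

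Let $g=t=1$. Dividing the subscripts by $p$ or by $q$ shows that the
graph is isomorphic both to $G(n,k)$ and to $G(n,K)$, where
$1\leq k\leq K<n/2$ and $kK\equiv\pm1\pmod n$. For $k\leq2$ we use
Corollary \ref{cor_cosets} and Proposition \ref{pro_two}, so let
$k\geq3$.

If $n=k'K\pm1$ for an integer $k'$, then $0<k'\leq(n+1)/3<n/2$ and
$k'\equiv\pm k\pmod n$. Hence $k'=k$, and Proposition \ref{pro_list}
applies. Otherwise $n$ is a unit modulo $K$ different from $\pm1$, so
$K\geq7$ or $K=5$. If $K\geq7$, apply Proposition \ref{pro_three} to
$G(n,K)$. If $K=5$, then $n>10$ is a proper divisor of
$5k\pm1\leq26$, so the graph is $G(12,5)$ or $G(13,5)$. These are
Hamiltonian by Corollary \ref{cor_cosets} and Proposition
\ref{pro_list}.
\end{proof}

Theorem \ref{th_alspach} is the special case $p=1$.

Bonvicini, Pisanski and \v Zitnik \cite{BPZ} conjecture that the same
graphs are the only exceptions among all connected bicirculants of
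valence at least $2$, and they prove this for generalized rose window
graphs. It would be interesting to know whether chains of switches
also give short constructions in that setting.

\end{document}
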